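\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Un}{\mathbb{U}_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\renewcommand{\phi}{\varphi}
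\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\law}{law}

\begin{document}

\title[Overlap gaps and quantifier reduction]{Overlap gaps and quantifier reduction for $\mathrm{II}_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite part of model completeness holds in some $\mathrm{II}_1$ factor with parameters. More precisely, given $\epsilon>0$ and finitely many formulas with prefix $\inf\sup\inf$, we construct a Connes embeddable $\mathrm{II}_1$ factor in which each of them is uniformly within $\epsilon$ of an existential formula with parameters. By work of Farah, Jekel and Pi, this is impossible without parameters. We also show that every function of non-commutative laws that is uniformly continuous for the Wasserstein distance is existentially definable, with parameters, in some $\mathrm{II}_1$ factor. The construction uses a spin glass on the unitary group and secret sharing among random matrices.
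\end{abstract}

\maketitle

\section{Introduction}

\subsection{On model completeness}

An existential property of a tuple in a $\mathrm{II}_1$ factor can be certified by exhibiting a few more operators and computing a few traces. A universal property, such as having spectral gap, has no evident certificate of this kind. Model completeness asks for such certificates in all cases: by induction on prenex forms, a theory is model complete exactly when, for every $\sup$-formula $\phi$ and every $\epsilon>0$, some $\inf$-formula is uniformly within $\epsilon$ of $\phi$ (see \cite[\S 2.4]{FJP}).

Tracial von Neumann algebras of type I are model complete, and Farah conjectured that there are no other examples \cite{Farah}. For $\mathrm{II}_1$ factors, the results so far have been negative. Following Goldbring, Hart and Sinclair \cite{GHS}, Farah, Jekel and Pi \cite{FJP} proved the conjecture for every $\mathrm{II}_1$ factor $\cM$ such that $M_2(\cM)$ embeds into an ultrapower of $\cM$, and hence for every Connes embeddable one. Their argument gives a single $\sup\inf$-formula, concerning the center of a relative commutant, that has distance at least $1/2$ from all $\inf$-formulas in all of these factors.

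Our first result goes in the other direction. It gives a general way to make prescribed properties existential, once parameters are allowed.

\begin{main}\label{thm: A}
Let $\phi_1,\dots,\phi_r$ be formulas of the form $\inf_{\mathbf{w}}\sup_{\ba}\inf_{\bb}\vartheta(\bx,\mathbf{w},\ba,\bb)$ with $\vartheta$ quantifier-free, and let $\epsilon>0$. Then there are a separable Connes embeddable $\mathrm{II}_1$ factor $\cM$, a finite tuple $\bg$ of unitaries in $\cM$, and $\inf$-formulas $\psi_1,\dots,\psi_r$ such that
\[
\sup_{\bx}\,\bigl|\phi_i^{\cM}(\bx)-\psi_i^{\cM}(\bx,\bg)\bigr|\leq\epsilon\qquad\text{for }i=1,\dots,r.
\]
Moreover, $\cM$ can be chosen to contain any given separable Connes embeddable tracial von Neumann algebra.
\end{main}

Thus any finitely many of the conditions that make up model completeness can be met at once. If $\phi$ has two blocks of quantifiers, then the theorem applies to both $\phi$ and $-\phi$, and so every embedding between models of $\Th(\cM,\bg)$ preserves $\phi$ up to $2\epsilon$. This includes the formula from \cite{FJP}, which also shows that the parameters cannot be removed from Theorem \ref{thm: A}.

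The theorem falls short of deciding Farah's conjecture, and also its version with parameters, because $\cM$ depends on the formulas and on $\epsilon$. We describe the remaining obstacle in \S\ref{sec: remarks}.

\subsection{On definability}

The main source of definable sets in $\mathrm{II}_1$ factors has been spectral gap, which defines relative commutants \cite{Goldbring}. Recent uses include the definition of the diagonal in a matrix ultraproduct \cite{AT} and the axiomatization of fullness \cite{AG}. Theorem \ref{thm: A} comes from a different mechanism, which lets us choose freely which tuples an existential formula will accept. Our second result illustrates this freedom, and here one factor works for all accuracies.

\begin{main}\label{thm: B}
For $j\in\N$, let $F_j$ be a bounded real function on the non-commutative laws of $k_j$-tuples of contractions that is uniformly continuous for the Biane--Voiculescu Wasserstein distance. Then every separable Connes embeddable tracial von Neumann algebra is contained in a separable Connes embeddable $\mathrm{II}_1$ factor in which each function $\bx\mapsto F_j(\law(\bx))$ is a uniform limit of $\inf$-formulas with parameters.
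\end{main}

The hypothesis says that $F_j(\law(\bx))$ has one modulus of continuity for $\norm{\cdot}_2$ in all tracial von Neumann algebras \cite{BV}. No continuity in the moments is required; the two topologies are compared in \cite{GJNS}. For instance, one can take the Wasserstein distance to an arbitrary nonempty set of laws, such as the laws of tuples that generate amenable algebras.

Both proofs rest on a quantifier-free test for a tuple $\bz$ to be a \emph{signature} of a tuple $\bx$. A signature of any desired tuple can be adjoined to the algebra under construction, and no signature ever appears for a tuple that is far from those we chose to sign. For Theorem \ref{thm: B}, we sign the true inequalities about the $F_j$. For Theorem \ref{thm: A}, there is a circularity, since adding signatures changes the algebra and hence the values of the $\phi_i$. We break it by making signatures carry more entropy than the quantified variables of the $\phi_i$ can hold. The model here is the construction of an oracle that answers queries about itself \cite{BGS}.

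Several ingredients are adapted from probability and computer science. The use of an overlap gap to obstruct stable constructions is due to Gamarnik and Sudan \cite{GS}; see \cite{GJK} for $p$-spin models with large $p$. The Fourier estimate in \S\ref{sec: moments} is Gowers's quasirandomness argument \cite{Gowers}, which was applied to shared secrets in \cite{GV}. Conditioning on weak Gaussian observations is a standard decomposition method \cite{Eldan,EM}. The signatures borrow from homomorphism testing \cite{BLR}, split-state codes \cite{DPW}, and leakage-resilient signatures \cite{KV}. No computational hardness assumption is used.

\subsection{Organization of this paper}

Notation and standard facts are collected in \S\ref{sec: prelim}. In \S\ref{sec: code}, we construct a set of unitary matrices that is cut out by a trace inequality, is nearly dense, and splits into small clusters. In \S\ref{sec: sharing}, we show that writing matrices as random products of elements of such sets gives random matrix models with well-behaved limits. The signatures are constructed in \S\ref{sec: signatures}, and Theorems \ref{thm: A} and \ref{thm: B} are proved in \S\ref{sec: proofs}. We close with some remarks in \S\ref{sec: remarks}.

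\section{Preliminaries}\label{sec: prelim}

\subsection{Tracial von Neumann algebras and formulas}

We use the language of tracial von Neumann algebras from \cite{FHS}, with the following conventions.
\begin{itemize}
\item Variables range over the unit ball $\cM_1$ unless they are declared to be unitary. An \emph{$\inf$-formula}, or existential formula, is an infimum of a quantifier-free formula over finitely many variables.
\item We write $\tau$ for the trace, $\tr$ for the normalized trace on $M_n(\C)$, and $\norm{\cdot}_2$ for the associated norm. On tuples, $\norm{\cdot}_2$ is the $\ell^2$-sum of these norms. The trace-preserving conditional expectation onto $\cB$ is $E_{\cB}$.
\item $U(\cA)$ is the unitary group of a $*$-algebra $\cA$, and $\Un=U(M_n(\C))$. For unitaries, put
\[
\rho(u,v)=\min_{|\zeta|=1}\norm{u-\zeta v}_2=(2-2|\tau(u^*v)|)^{1/2}.
\]
\item A \emph{trace polynomial} is a scalar-valued polynomial in the normalized traces of words.
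\end{itemize}

Signatures will determine unitaries only up to phases. The next lemma shows that this is enough. For unitaries $\by=(y_0,y_1,\dots,y_{4j})$, let $\kappa(\by)$ be the $j$-tuple whose first entry is $\frac12(y_1y_2y_1^*y_2^*+y_3y_4y_3^*y_4^*)$, whose second entry is formed in the same way from $y_5,\dots,y_8$, and so on. For $f:\cM_1^j\to[0,1]$, put
\[
\widehat f(\by)=f(\kappa(\by))-|\tau(y_0)|.
\]
This is unchanged when the entries of $\by$ are multiplied by phases.

\begin{lem}\label{lem: certificates}
Let $\cM$ be a $\mathrm{II}_1$ factor, let $f:\cM_1^j\to[0,1]$ be uniformly continuous, and let $\epsilon>0$. Suppose that $\chi\geq0$ is a quantifier-free formula with parameters $\bg$ such that, with $\by$ and $\bz$ ranging over unitary tuples,
\begin{enumerate}[(1)]
\item if $\widehat f(\by)\leq0$, then $\inf_{\bz}\chi(\by,\bz,\bg)=0$;
\item if $\chi(\by,\bz,\bg)<1$, then $\widehat f(\by)\leq\epsilon$.
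\end{enumerate}
Then $f$ is uniformly within $3\epsilon$ of an $\inf$-formula with parameters $\bg$.
\end{lem}

\begin{proof}
Every contraction in $\cM$ is an average of two unitaries. Every unitary can be approximated by unitaries of determinant one in matrix subalgebras, and these are commutators. Hence $\kappa$ has dense range. Choose $K$ with $|f(\bx)-f(\bx')|\leq\epsilon+K\norm{\bx-\bx'}_2$, and put
\[
\psi(\bx)=\inf_{\by,\bz}\bigl[\,|\tau(y_0)|+K\norm{\bx-\kappa(\by)}_2+\chi(\by,\bz,\bg)\bigr].
\]
Then (1) gives $\psi\leq f$, and (2) gives $\psi\geq f-2\epsilon$. Finally, write each unitary variable as $\exp(i\pi\re w)$ with $w\in\cM_1$, and replace the exponential by a Taylor polynomial.
\end{proof}

\subsection{Random matrices}

Fix a free ultrafilter $\cU$ on $\N$ that contains the set of factorials. All limits in the matrix size $n$ are taken along $\cU$, and we usually omit $n$ from the notation.

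A \emph{random tuple} consists, for each $n$, of a countable family of random elements of $\Un$. Some of its variables may be required to satisfy a relation $z^q=1$. Thus it is a random unitary representation of a fixed free product $\Gamma$ of cyclic groups. By a \emph{polynomial} in the tuple we mean an element of the group algebra $\C\Gamma$. The tuple \emph{has a law} if the trace of every polynomial converges in probability to a constant. The limits form a trace on $\C\Gamma$, whose von Neumann algebra we call the \emph{limit algebra}. It is Connes embeddable. We use the same symbol for a polynomial, the random matrix it defines, and its image in the limit algebra.

A \emph{source} is a random tuple that has a law and whose distribution is invariant under simultaneous unitary conjugation. We use the following standard facts, in which $c,C>0$ are absolute constants.

\begin{enumerate}[(R1)]
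\item If $f:\Un^k\to\mathbb{R}$ is $L$-Lipschitz for $\norm{\cdot}_2$, then under Haar measure $\mathbb{P}(|f-\E f|\geq s)\leq2e^{-cn^2s^2/L^2}$ \cite[Theorems 5.16--5.17]{Meckes}.
\item A probability measure on $\Un$ with relative entropy $h$ with respect to Haar measure can be coupled to Haar measure with expected $\norm{\cdot}_2$-distance at most $C\sqrt h/n$. This follows from (R1) by \cite{BG}.
\item For $0<s\leq1$, a $\norm{\cdot}_2$-ball of radius $s$ in $\Un$ has Haar measure between $(cs)^{n^2}$ and $(Cs)^{n^2}$ \cite{Szarek}.
\item If a random tuple has a law and a source is independent of it, then together they have a law, and they are free in the limit algebra \cite{Voiculescu}.
\item Every limit of normalized characters of finite-dimensional representations of $\Gamma$ is the law of a source. Indeed, take multiples of these representations and conjugate by a Haar unitary. By taking direct sums, the laws of sources therefore form a convex set.
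\end{enumerate}

For Gaussian processes, we use Gaussian concentration, the Sudakov--Fernique comparison, and Dudley's entropy bound; see \cite[Chapters 3 and 11]{LT}. A \emph{Gaussian matrix} $G$ is a centered Gaussian vector in $M_n(\C)$ such that $\re\tr(G^*w)$ has variance $\norm{w}_2^2/n^2$ for all $w$. Its operator norm is at most $4$ with probability tending to one, and each moment of this norm is bounded in $n$.

\section{A code in the unitary group}\label{sec: code}

\subsection{The overlap gap}

\begin{prop}\label{prop: code}
Let $0<\delta<1$. There are integers $p>2\delta^{-2}$ and $q$, a $*$-polynomial $h$, and for all large $n$ a tuple $\bg$ in $\Un$, of fixed length and with $g_i^q=1$, such that $H(z,\bg)=\re\tr h(z,\bg)$ has the following properties.
\begin{enumerate}[(1)]
\item For every $u\in\Un$ there is $z\in\Un$ with $z^q=1$, $\norm{u-z}_2\leq\delta$, and $H(z,\bg)\geq1$.
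\item If $z,z'\in\Un$ satisfy $H(z,\bg)\geq0$ and $H(z',\bg)\geq0$, then $|\tr(z^*z')|^2\notin[1-2/p,\,1-1/p]$.
\end{enumerate}
\end{prop}

\begin{proof}
We choose a small absolute constant $\eta$, then $p$ large, and then $d$ large. For independent Haar unitaries $a_{jl}$ and $b_{jl}$, put
\[
w_j(z)=\prod_{l=1}^p a_{jl}\,z\,b_{jl}\,z^*,\qquad K(z,z')=\frac1d\sum_{j=1}^d\re\tr\bigl(w_j(z)^*w_j(z')\bigr).
\]
Integrating the coefficients from the inside out gives $\E K(z,z')=|\tr(z^*z')|^{2p}$. The function $K$ is $\sqrt{8p/d}$-Lipschitz in the coefficients and $2p$-Lipschitz in each of $z$ and $z'$. By (R1), (R3), and a union bound over a net, for large $d$ we can therefore fix the coefficients so that
\begin{equation}\label{eq: kernel}
\bigl|K(z,z')-|\tr(z^*z')|^{2p}\bigr|\leq\eta\qquad\text{for all }z,z'\in\Un.
\end{equation}
With independent Gaussian matrices $G_j$, define
\[
X(z)=d^{-1/2}\sum_{j=1}^d\re\tr(G_j^*w_j(z)).
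\]
This Gaussian process has covariance $K/n^2$ and is invariant under multiplying $z$ by a phase. Write $L=\sqrt{\log p}$.

\emph{Lower bound.} Choose $R$ with $e^{-R^2}\leq\eta$. A $\rho$-ball of radius $s$ is covered by $O(1/s)$ ordinary balls of radius $2s$. So by (R3), every ball of radius $\delta/3$ contains at least $(c_{\delta,\eta}\sqrt p)^{n^2}$ points at mutual $\rho$-distance at least $R/\sqrt p$. Distinct points of this set have $K\leq2\eta$. By comparison with independent Gaussians, the expected maximum of $X$ on the ball is at least
\[
(1-o(1))\sqrt{(1-2\eta)(\log p-C_{\delta,\eta})}\geq0.98L.
\]
By Gaussian concentration, the maximum is less than $0.95L$ with probability at most $e^{-cn^2L^2}$. For large $p$, we can take a union bound over a $\delta/3$-net of centers. Thus, with probability tending to one, every unitary is within $2\delta/3$ of a point where $X\geq0.95L$.

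\emph{Upper bound.} Let $W$ be the set of pairs with $|\tr(z^*z')|^2\in[1-2/p,1-1/p]$. To bound $X(z)+X(z')$ on $W$, we may adjust the phase of $z'$ and assume $\norm{z-z'}_2\leq2/\sqrt p$. By (R3), we can partition $\Un$ into at most $(C_\eta\sqrt p)^{n^2}$ cells of diameter at most $\sqrt{\eta/p}$, so that each cell is within $2/\sqrt p$ of at most $C_\eta^{n^2}$ cells. From each such pair of cells that meets $W$, select one element of $W$. By \eqref{eq: kernel}, the variance of $X(z)+X(z')$ on $W$ is at most $(2+2/e+2\eta)/n^2\leq2.75/n^2$. Hence its expected maximum over the selected pairs is at most
\[
\sqrt{2.75(\log p+C_\eta')}\leq1.67L.
\]
It remains to control the oscillation on cells. The pseudometric $\Delta=(2-2K)^{1/2}$ satisfies
\[
\Delta(z,z')\leq2p\norm{z-z'}_2,\qquad\Delta(z,z')^2\leq2p\norm{z-z'}_2^2+2\eta.
\]
The second inequality shows that cells have $\Delta$-diameter at most $2\sqrt\eta$. By the first inequality and Dudley's bound, the expectation of the largest oscillation of $X$ on a cell is at most
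\[
C\int_0^{2\sqrt\eta}\sqrt{\log(Cp/s)}\,ds\leq0.01L,
\]
provided that $\eta$ is small and $p$ is large. By Gaussian concentration, with probability tending to one, $X(z)+X(z')<1.75L$ throughout $W$.

Fix matrices $G_j$ of norm at most $4$ for which both bounds hold, and write $G_j=2(g_j'+g_j'')$ with $g_j'$ and $g_j''$ unitary. Let $\bg$ be obtained from the $a_{jl}$, $b_{jl}$, $g_j'$, $g_j''$ by rounding their eigenvalues to $q$th roots of unity. For $q$ large, independently of $n$, the resulting function $X'$ is uniformly within $0.01L$ of $X$. Rounding $z$ in the same way moves it by at most $\delta/3$ and changes $X'(z)$ by at most $0.01L$. So we can take $H=(X'/L-0.89)/0.04$.
\end{proof}

We call $\bg$ the \emph{key}, and we call a unitary $z$ with $z^q=1$ and $H(z,\bg)\geq1$ a \emph{codeword}. We also regard $H$ as a quantifier-free formula.

\subsection{Sampling codewords}

We will need codewords near Haar random unitaries. We cannot compute their joint moments, but we can arrange that these moments concentrate.

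\begin{lem}\label{lem: sampling}
In the setting of Proposition \ref{prop: code}, there are Markov kernels $S_t$, for $t\in\N$, from $\Un$ to the set of codewords, with the following properties. Let $u_t$ be independent Haar unitaries, and independently draw $z_t$ from $S_t(u_t)$. Then:
\begin{enumerate}[(1)]
\item The tuple $(\bg,(u_t,z_t)_{t\in\N})$ has a law, and $\norm{u_t-z_t}_2\leq\delta$ in the limit algebra.
\item The law of $(\bg,(u_{t_i},z_{t_i})_{i\in\N})$ is the same for all sequences $t_1<t_2<\cdots$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a Borel map $f$ that sends each unitary to a codeword within distance $\delta$. Let $v_t$ be independent Haar unitaries, let $z_t=f(v_t)$, and put $r=\lceil\log n\rceil$. Consider the observations
\[
v_t+rG_{t,l},\qquad z_t+rG_{t,l}'\qquad(1\leq l\leq r),
\]
with independent Gaussian matrices $G_{t,l}$ and $G_{t,l}'$. Given all observations, the $v_t$ remain independent. Translating $rG$ by a unitary has relative entropy $n^2/2r^2$. Hence the mutual information between $v_t$ and the observations is at most $n^2/r$. This is the expected relative entropy of the conditional distribution of $v_t$ with respect to Haar measure.

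Let $w$ be a word of length $k$ in $\bg$ and the $v_t$, $z_t$. Form $w'$ by replacing the $l$th letter, unless it belongs to the key, by the $l$th observation of that letter or its adjoint. Then $\tr w'-\tr w$ is a sum of fewer than $2^k$ terms $r^j\tr(GA)$ with $j\leq k$, where $G$ is a Gaussian matrix independent of $A$ and $\E\norm{A}_2^2\leq C_k$. So $\E|\tr w'-\tr w|^2\to0$. Since $w'$ is a function of the observations, the conditional variance of $\tr w$ tends to zero in mean.

By Markov's inequality and a diagonal argument, we can fix values of the observations for which each $v_t$ has relative entropy $o(n^2)$ and each $\tr w$ has variance $o(1)$. By (R2), independently for each $t$, couple the conditioned $v_t$ to a Haar unitary $u_t$ with $\E\norm{u_t-v_t}_2\to0$. Let $S_t(u)$ be the distribution of $f(v_t)$ given $u_t=u$. This gives (1).

By Ramsey's theorem, some limit of the laws of subsequences of $(u_t,z_t)_t$, taken together with $\bg$, satisfies (2). A diagonal argument, which reindexes the kernels in a way depending on $n$, realizes this limit.
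\end{proof}

\section{Secret sharing and limiting laws}\label{sec: sharing}

\subsection{Processes}

A \emph{signer} of accuracy $\delta$ is a copy of the key and kernels of \S\ref{sec: code}, conjugated by its own independent Haar unitary $v$. Thus its key is $v\bg v^*$, and given $u$ and an index $t$, it draws a codeword from $vS_t(v^*uv)v^*$. The unitary $v$ is private, that is, it is never one of the variables of our random tuples. A \emph{team} consists of four signers.

A \emph{call} to a team has an input $x\in\Un$ and an index $t$ that this team has not used before. We first draw a phase $\zeta$ with the Fej\'er distribution, $\E\zeta^j=\max(0,1-2|j|/n)$, so that $\zeta\to1$ in probability. We then draw \emph{shares} $u_1,\dots,u_4\in\Un$ uniformly subject to
\begin{equation}\label{eq: shares}
u_1u_2u_3u_4=\zeta x.
\end{equation}
Finally, the $i$th signer draws a codeword $z_i$ from $u_i$, using the index $t$. Any three of the shares are independent Haar unitaries, independent of $\zeta$ and of everything drawn earlier.

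A \emph{process} begins with independent sources and the keys of some teams, and continues with a fixed finite sequence of calls. Its variables are the sources, keys, shares, and codewords. The input of each call must be a fixed unitary element of the group algebra of the preceding variables. We allow a process to stop before all codewords of its last call have been drawn. The \emph{record} of a signer consists of its key, its shares, and its codewords. By Lemma \ref{lem: sampling}, this record has a law.

\subsection{Conditional moments}\label{sec: moments}

A codeword is an uncontrolled function of its share. The purpose of sharing is that the joint moments of the four codewords nevertheless depend polynomially on the input.

\begin{lem}\label{lem: polynomial}
In a process, let $\bb$ be either one of the sources or the record of one signer. Let $F(\bc)$ be a product of traces of words in the variables and in extra letters $c_1,\dots,c_k$, each occurring exactly once. There is a trace polynomial $\Lambda$, in each term of which each $c_l$ occurs exactly once, such that
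\[
\E[F(\bc)\mid\bb]-\Lambda(\bb,\bc)\to0
\]
uniformly over the values of $\bb$ and over contractions $c_1,\dots,c_k\in M_n(\C)$.
\end{lem}

\begin{proof}
The conditional expectation has a natural meaning for every representation $\bb$ of the relevant group. For a source, we substitute the given value. The record of a signer can be drawn before the rest of the process; in each call to its team, the other three shares are then uniform subject to \eqref{eq: shares}. Only finitely many variables are involved in what follows.

Say that a function of unitary matrices is \emph{tame} if, for every $A$, there is $C$ such that for large $n$ the function is uniformly within $n^{-A}$ of a polynomial in the matrix entries and their conjugates, with degree at most $C$ and coefficients at most $n^C$ in absolute value. Fix the private unitaries. Consider one call and a monomial in the entries of its shares and codewords and their conjugates. We claim that its expectation, given $\bb$ and the past, is a tame function of $\bb$ and the input $x$, with bounds depending only on $A$ and the degree.

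Averaging each signer's factor over its codeword gives functions $f_i$ of $u_i$ with $|f_i|\leq1$. Put $\widehat f_i(\pi)=\int f_i(u)\pi(u)^*\,du$. The expectation in question is
\begin{equation}\label{eq: Fourier}
\E_\zeta(f_1*f_2*f_3*f_4)(\zeta x)=\sum_\pi d_\pi\,\E_\zeta\Tr\bigl(\widehat f_4(\pi)\widehat f_3(\pi)\widehat f_2(\pi)\widehat f_1(\pi)\,\pi(\zeta x)\bigr),
\end{equation}
where $\pi$ runs over the irreducible representations of $\Un$ and $d_\pi$ is the dimension. If $u_i$ belongs to $\bb$, then we take that signer's factor outside and replace $\widehat f_i(\pi)$ by $\pi(u_i)^*$. At least three Fourier coefficients remain in either case. By Plancherel's formula, $\sum_\pi d_\pi\|\widehat f_i(\pi)\|_{\mathrm{HS}}^2\leq1$, and hence $\|\widehat f_i(\pi)\|\leq d_\pi^{-1/2}$. Using the latter bound for one coefficient and Cauchy--Schwarz for two others, we see that the terms with $d_\pi>n^{2A}$ contribute at most $n^{-A}$.

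Let $\pi$ have highest weight $\lambda$, and put $m_i=\lambda_i-\lambda_{i+1}$. Weyl's dimension formula gives $d_\pi\geq\binom{n-1+m_i}{m_i}$, and also $d_\pi\geq\binom ni$ when $m_i>0$. So if $d_\pi\leq n^{2A}$ and $n$ is large, then all $m_i\leq2A$, and $m_i=0$ for $2A<i<n-2A$. Thus $\pi=\det^j\otimes\pi'$, where $\pi'$ is one of boundedly many subrepresentations of $(\C^n)^{\otimes a}\otimes(\overline{\C^n})^{\otimes b}$ with $a+b\leq C_A$. Now $\pi(\zeta1)=\zeta^{jn+a-b}$ has mean zero unless $j=0$. The surviving terms of \eqref{eq: Fourier} form a polynomial of the required kind, which proves the claim.

Since inputs are fixed polynomials, we can apply the claim to integrate out the calls from last to first, at each step taking $A$ large enough to absorb the coefficients from the preceding steps. We then integrate out the remaining sources and private unitaries. This shows that $\E[F(\bc)\mid\bb]$ is uniformly within $o(1)$ of a polynomial of bounded degree in the entries, multilinear in $\bc$. The conditional expectation is invariant under simultaneous conjugation of $\bb$ and $\bc$, so by averaging we can make the polynomial invariant too. By the first fundamental theorem for matrix invariants \cite{Procesi}, it is then a trace polynomial $\Lambda_n$ of bounded degree, multilinear in $\bc$.

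These trace polynomials lie in a fixed finite-dimensional space. On this space, the suprema over $n\times n$ arguments define seminorms that increase along the factorials and are bounded above. For large factorial $n$, they therefore have the same kernel and are uniformly equivalent on the quotient. Since $|F|\leq1$, the $\Lambda_n$ are bounded in the quotient. Let $\Lambda$ represent their limit along $\cU$.
\end{proof}

\subsection{Existence of the limiting law}

The next lemma lets us evaluate a multilinear trace polynomial on an arbitrary extension by using only free extensions.

\begin{lem}\label{lem: interpolation}
Let $e_1,\dots,e_s$ be orthonormal elements of a tracial von Neumann algebra $\cB$. Prescribe arbitrary complex values, invariant under cyclic rotation, for the moments
\[
\tau(c_{l_1}e_{\alpha_1}\cdots c_{l_j}e_{\alpha_j})\qquad(j\geq1,\ l_1,\dots,l_j\in\{1,\dots,k\}\text{ distinct}).
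\]
Then these values are attained by elements $c_1,\dots,c_k$ of a free product of $\cB$ with finitely many matrix algebras, which are $*$-polynomials in the $e_\alpha$ and the matrix units.
\end{lem}

\begin{proof}
By induction on the order $j$, it suffices to change one moment of order $j$ by an arbitrary amount, without changing any other moment of order at most $j$ except its rotations. Adjoin a new free copy of $M_j(\C)$. Let $\gamma_i$ be the matrix unit $E_{i,i+1}$, with indices modulo $j$, and multiply $\gamma_1$ by a scalar $\lambda$. Replace $c_{l_i}$ by $c_{l_i}+\gamma_ie_{\alpha_i}^*$ for $1\leq i\leq j$.

Expand a moment of order at most $j$. Each $\gamma_i$ occurs at most once in each term. A term containing some but not all of the $\gamma_i$ vanishes, because conjugating $M_j(\C)$ by a diagonal unitary extends to a trace-preserving automorphism of the free product that fixes the other factors. A term containing all of them has the form $\tau(\gamma_{\sigma(1)}a_1\cdots\gamma_{\sigma(j)}a_j)$ with $a_i\in\cB$. All free cumulants of proper nonempty subfamilies of the $\gamma_i$ vanish. By the formula for mixed moments of free variables \cite[Lecture 14]{NS}, this term equals
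\[
\tau(\gamma_{\sigma(1)}\cdots\gamma_{\sigma(j)})\,\tau(a_1)\cdots\tau(a_j).
\]
By orthonormality, this is $\lambda/j$ for the chosen moment and its rotations, and zero otherwise.
\end{proof}

\begin{prop}\label{prop: law}
The variables of a process have a law.
\end{prop}

\begin{proof}
We add the variables in order. Sources, keys, and the first three shares of a call are handled by (R4). The fourth share is a polynomial in earlier variables times $\zeta$, and $\zeta\to1$.

Suppose that the variables $\by$ drawn so far have a law and that the next variable is a codeword $z$. Let $\bb$ be the record of its signer before $z$ is drawn, including the current share. Then $(\bb,z)$ has a law, and $z$ and $\by$ are conditionally independent given $\bb$. For words $y_1,\dots,y_k$ in $\by$, put
\[
F(\bc)=\tr(y_1c_1\cdots y_kc_k),\qquad F'(\bc')=\tr(c_k'y_k^*\cdots c_1'y_1^*).
\]
By Lemma \ref{lem: polynomial}, there is a trace polynomial $\Lambda$, multilinear in $(\bc,\bc')$, such that
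\begin{equation}\label{eq: covariance}
\E[F(\bc)F'(\bc')\mid\bb]-\E[F(\bc)\mid\bb]\,\E[F'(\bc')\mid\bb]=\Lambda(\bb,\bc,\bc')+o(1).
\end{equation}
Suppose first that we substitute for $\bc$ and $\bc'$ polynomials in $\bb$ and in additional independent sources. Then $F$ converges in probability to a constant, by the induction hypothesis and (R4). Hence $\Lambda$ vanishes on these polynomials in the limit algebra. By Lemma \ref{lem: interpolation}, applied to an orthonormal basis for the span of the words in $\bb$ that occur in $\Lambda$, such substitutions realize all possible values of the moments on which $\Lambda$ depends. So $\Lambda(\bb,\cdot,\cdot)$ vanishes in every tracial extension of the limit algebra of $\bb$.

Now take $c_l=z^{\pm1}$ and $c_l'=c_l^*$. Then \eqref{eq: covariance} shows that the variance of $F$ given $(\bb,z)$ tends to zero in probability. Its conditional mean is asymptotically a trace polynomial in $(\bb,z)$, which converges in probability to a constant. Hence so does $F$.
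\end{proof}

\begin{cor}\label{cor: dependence}
Let $\bb$ be a source of a process.
\begin{enumerate}[(1)]
\item If we vary $\bb$ and keep the rest of the process fixed, then the law of the process depends only on the law of $\bb$, and each of its moments depends continuously on that law.
\item For every polynomial $y$ in the process, there is a polynomial $P$ such that $\norm{\E[y\mid\bb]-P(\bb)}_2\to0$ in probability. In the limit algebra, $P(\bb)=E_{\mathrm{W}^*(\bb)}(y)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is immediate from Lemma \ref{lem: polynomial}. For (2), apply that lemma to $\tr(yc)$, and replace the traces that do not contain $c$ by their limits. This gives $P$ such that $\tr((\E[y\mid\bb]-P(\bb))c)\to0$ in probability, uniformly over contractions $c$. Since the difference is bounded in operator norm, it tends to zero in $\norm{\cdot}_2$. Testing against words in $\bb$ gives the last assertion.
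\end{proof}

\section{Signatures}\label{sec: signatures}

\subsection{The scheme and outline of the proof}

A \emph{scheme} with parameters $(k,m,\delta)$, where $m\geq k+2$, has one team of accuracy $\delta$ for each of the following words in $\nu=(\nu_0,\dots,\nu_m)$ and $\bx=(x_1,\dots,x_k)$:
\begin{equation}\label{eq: words}
\nu_i\ \ (0\leq i\leq m),\qquad\nu_0\nu_i\ \ (1\leq i\leq m),\qquad\nu_1\nu_{l+2}x_l\ \text{ and }\ \nu_2\nu_{l+2}x_l\ \ (1\leq l\leq k).
\end{equation}
We write $w_\theta(\nu,\bx)$ for the word of the team $\theta$. A \emph{round} of the scheme has a \emph{message} $\bx$, which is a $k$-tuple of unitaries in the group algebra of the existing variables. In the round, we draw a new source $\nu$ of independent Haar unitaries, called the \emph{pads}, and call each team $\theta$ of the scheme with input $w_\theta(\nu,\bx)$.

Fix at most countably many schemes with disjoint teams. A \emph{history} is a process that starts with their keys and countably many independent sources, and then has finitely many steps. Each step either adds an independent source or is a round. The $t$th round uses the index $t$, and we denote its pads and message by $\nu_t$ and $\bx_t$.

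We next define the test for a given scheme. Let $\bg=(\bg_{\theta,j})$ list the keys of its signers, and let $\by=(y_1,\dots,y_k)$ and $\bz=(z_{\theta,j})$ be unitary variables. Put $\mu_\theta=z_{\theta,1}z_{\theta,2}z_{\theta,3}z_{\theta,4}$. Write $\mu_i$ for $\mu_\theta$ when $w_\theta=\nu_i$, and let $\mu=(\mu_0,\dots,\mu_m)$. Define
\begin{equation}\label{eq: test}
\chi(\by,\bz,\bg)=\max_{\theta,j}\,\max\Bigl(0,\ 1-H(z_{\theta,j},\bg_{\theta,j}),\ \delta^{-1}\norm{w_\theta(\mu,\by)-\mu_\theta}_2-12,\ 4|\tau(\mu_0)|-1\Bigr).
\end{equation}

\begin{prop}\label{prop: signatures}
There are absolute constants $\delta_0,C_0>0$ such that, for every scheme with $\delta\leq\delta_0$, the following statements hold in the limit algebra of every history.
\begin{enumerate}[(1)]
\item If $\bz$ lists the codewords of a round $t$ of the scheme, then $\chi(\bx_t,\bz,\bg)=0$.
\item If $\by$ and $\bz$ are tuples of unitaries in the group algebra and $\chi(\by,\bz,\bg)<1$, then there is a round $t$ of the scheme such that
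\[
\rho(\mu_i,\nu_{t,i})\leq C_0\sqrt\delta\quad(0\leq i\leq m),\qquad\rho(y_l,x_{t,l})\leq C_0\sqrt\delta\quad(1\leq l\leq k).
\]
\end{enumerate}
\end{prop}

Let $D_\theta$ denote the record of the team $\theta$, consisting of its inputs and the records of its signers, and let $\cB_\theta$ be the von Neumann subalgebra of the limit algebra that it generates. The proof of (2) has three steps.
\begin{enumerate}[(i)]
\item The overlap gap forces $z_{\theta,j}$ to be close to $\cB_\theta$.
\item The teams for $\nu_0$, $\nu_i$, and $\nu_0\nu_i$ then force $\mu$ to be close to the pads of a single round.
\item The remaining teams force $\by$ to be close to the message of that round.
\end{enumerate}

\subsection{Locating the codewords}

\begin{lem}\label{lem: records}
For distinct teams $\theta$ and $\theta'$, the records $D_\theta$ and $D_{\theta'}$ are independent sources. The history can be generated by a process that has one or both of them among its sources and makes no calls to the corresponding teams. Moreover, the law of the history does not change if the indices used by each team are replaced by another increasing sequence.
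\end{lem}

\begin{proof}
Suppose that both teams take part in a round. Distinct words in \eqref{eq: words} involve distinct sets of pads. So one of the two words, say $w_{\theta'}$, contains a pad $\nu_j$ that does not occur in the other. Choose a pad $\nu_i$ that occurs in $w_\theta$. For each value of the message, replacing $(\nu_i,\nu_j)$ by $(w_\theta,w_{\theta'})$ preserves Haar measure, and the inverse substitution is given by words. We may therefore draw the two inputs and the other pads first, as independent Haar unitaries, and solve for $\nu_i$ and $\nu_j$. If only one of the teams takes part, we solve for one pad.

Thus the inputs of both teams can be drawn in advance, and so can their records. When a team has independent Haar inputs, all of its shares are independent Haar unitaries, and its four signers have independent records. By Lemma \ref{lem: sampling} and (R4), its record is a source whose law is the same for every increasing sequence of indices. The last assertion follows from Corollary \ref{cor: dependence}(1), applied to one team at a time.
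\end{proof}

\begin{lem}\label{lem: location}
Let $\bg'$ be the key of a signer in a team $\theta$ of accuracy $\delta$. If $z$ is a unitary in the group algebra of a history and $H(z,\bg')>0$ in the limit algebra, then $\norm{z-E_{\cB_\theta}(z)}_2\leq\delta$.
\end{lem}

\begin{proof}
Discard the sources and teams that play no role in the history or in $z$. Generate the history by drawing $D_\theta$ first, as in Lemma \ref{lem: records}, and then making the remaining random choices in their natural order. There are finitely many of these, say $S$, and each is of one of two kinds:
\begin{enumerate}[(a)]
\item a source, or the tuple of those pads of a round that are not solved for;
\item the keys of a team $\theta'\neq\theta$, or one call to such a team.
\end{enumerate}
For $0\leq s\leq S$, let $\Pi_s$ be the process made of two copies of the history that share $D_\theta$ and the first $s$ choices, and make the other choices with independent randomness. In an unshared call of round $t$, the second copy uses the index $T+t$, where $T$ is the number of rounds. By Lemma \ref{lem: records}, each copy has the law of the original history. Let $z$ and $\tilde z$ be the values of our polynomial in the two copies, and consider the limiting overlap $|\tau(z^*\tilde z)|^2$. It equals $1$ in $\Pi_S$. We show by downward induction that it is at least $1-1/p$ in every $\Pi_s$.

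We first present $\Pi_s$ and $\Pi_{s-1}$ as one process, run with two different choices of a source $\bb$. If the $s$th choice is of kind (a), let $\bb$ be the pair of its values in the two copies. If it is of kind (b), let $\bb$ be the pair of records of $\theta'$ in the two copies, where variables determined before the $s$th choice are listed only once. To make this pair a source, use the substitution from Lemma \ref{lem: records} once in each round with shared pads, and separately for the two copies in every other round. In both cases, everything outside $\bb$ is generated by the same rules in $\Pi_s$ and $\Pi_{s-1}$, and $D_\theta$ is a separate source.

Let $\lambda_0$ and $\lambda_1$ be the two laws of $\bb$. They have the same restriction to the variables of the first copy, and likewise for the second copy. By (R5), for $a\in[0,1]$ we can run the process with a source of law $(1-a)\lambda_0+a\lambda_1$. By Proposition \ref{prop: law} and Corollary \ref{cor: dependence}(1), the overlap converges in probability to a continuous function of $a$. The same corollary, applied to each copy separately, shows that each copy keeps its law. Hence $H(z,\bg')$ and $H(\tilde z,\bg')$ are positive with probability tending to one.

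We have not altered $D_\theta$, so $\bg'$ is still a conjugate of the key from Proposition \ref{prop: code}. The limiting overlap therefore avoids the interval $(1-2/p,1-1/p)$ for every $a$. By continuity it remains at least $1-1/p$, which completes the induction.

In $\Pi_0$, the two copies are conditionally independent given $D_\theta$. By Corollary \ref{cor: dependence}(2),
\[
1-\frac1p\leq\lim_{n\to\cU}\bigl|\E\tr\bigl(\E[z\mid D_\theta]^*\,\E[\tilde z\mid D_\theta]\bigr)\bigr|^2\leq\lim_{n\to\cU}\E\norm{\E[z\mid D_\theta]}_2^2=\norm{E_{\cB_\theta}(z)}_2^2.
\]
Thus $\norm{z-E_{\cB_\theta}(z)}_2^2\leq1/p\leq\delta^2$.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{prop: signatures}}

\begin{proof}[Proof of Proposition \ref{prop: signatures}]
(1) In the limit algebra, each codeword is within $\delta$ of its share, so $\norm{\mu_\theta-w_\theta(\nu_t,\bx_t)}_2\leq4\delta$. Each word contains at most two pads, so $\norm{w_\theta(\mu,\bx_t)-\mu_\theta}_2\leq12\delta$. Also $|\tau(\mu_0)|\leq4\delta\leq1/4$. Hence \eqref{eq: test} vanishes.

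(2) By Lemma \ref{lem: location}, $\mu_\theta$ is within $4\delta$ of $\cB_\theta$. Therefore
\begin{equation}\label{eq: near}
\norm{w_\theta(\mu,\by)-E_{\cB_\theta}(w_\theta(\mu,\by))}_2\leq17\delta\qquad\text{for all }\theta.
\end{equation}
Fix $i\geq1$. Let $f_1$, $f_2$, $f_3$ be the conditional expectations of $\mu_0$, $\mu_i$, $\mu_0\mu_i$ onto the algebras of the teams for $\nu_0$, $\nu_i$, $\nu_0\nu_i$, respectively. By \eqref{eq: near},
\[
|\tau(f_1f_2f_3^*)|\geq1-51\delta.
\]
Given their inputs, the records of these three teams are independent, and each record depends only on its own inputs. Each record is a process with its inputs as a source. So Corollary \ref{cor: dependence}(2) shows that $\tau(f_1f_2f_3^*)$ does not change when each $f_j$ is replaced by its conditional expectation onto the algebra generated by the inputs of its team. This holds first for polynomials in the records, and then in general by bounded approximation.

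Write $\alpha_t=\nu_{t,0}$ and $\beta_t=\nu_{t,i}$, where $t$ runs over the rounds of the scheme. These are free Haar unitaries. In the free group they generate,
\[
\langle\alpha_t:t\rangle\,\langle\beta_t:t\rangle\cap\langle\alpha_t\beta_t:t\rangle=\{1\}\cup\{\alpha_t\beta_t:t\}.
\]
Indeed, a reduced word in the elements $\alpha_t\beta_t$ stays reduced when written in the letters $\alpha_t$ and $\beta_t$, and some $\beta$-letter precedes an $\alpha$-letter unless the word is empty or is a single $\alpha_t\beta_t$. Adding an index $0$ with $\alpha_0=\beta_0=1$, we obtain
\[
\tau(f_1f_2f_3^*)=\sum_t\tau(\alpha_t^*\mu_0)\,\tau(\beta_t^*\mu_i)\,\overline{\tau(\beta_t^*\alpha_t^*\mu_0\mu_i)}.
\]
Each of the three sequences in this sum has $\ell^2$-norm at most one. Two applications of Cauchy--Schwarz give
\[
\max_t|\tau(\alpha_t^*\mu_0)\,\tau(\beta_t^*\mu_i)|\geq(1-51\delta)^2.
\]
Thus, for some $t$, both $\rho(\mu_0,\alpha_t)$ and $\rho(\mu_i,\beta_t)$ are $O(\sqrt\delta)$, with absolute implied constants. For small $\delta$, the first estimate determines $t$, so $t$ does not depend on $i$. Since $|\tau(\mu_0)|<1/2$, we have $t\neq0$. This proves the assertion about the pads.

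Finally, fix $l$, and let $\theta$ and $\theta'$ be the teams for $\nu_1\nu_{l+2}x_l$ and $\nu_2\nu_{l+2}x_l$. The unitary $w_\theta(\nu_t,\bx_t)$ belongs to $\cB_\theta$, and
\[
\rho\bigl(w_\theta(\nu_t,\bx_t)^*\,w_\theta(\mu,\by),\ x_{t,l}^*y_l\bigr)=O(\sqrt\delta).
\]
By \eqref{eq: near}, $x_{t,l}^*y_l$ is within $O(\sqrt\delta)$ of $\cB_\theta$. The same holds for $\cB_{\theta'}$. These two algebras are free by Lemma \ref{lem: records} and (R4), so $E_{\cB_\theta}E_{\cB_{\theta'}}=\tau$. Hence $x_{t,l}^*y_l$ is within $O(\sqrt\delta)$ of a scalar, as required.
\end{proof}

\section{Proofs of the main theorems}\label{sec: proofs}

\subsection{Building a factor from histories}

Let $\cN$ be the given separable Connes embeddable algebra. Our histories start with the following sources: a tuple of self-adjoint unitaries whose limit algebra is $\cN$, and, for each $j\geq2$, a unitary $\omega_j$ with $\omega_j^j=1$ whose $j$ spectral projections have limiting trace $1/j$.

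A \emph{position} $P$ consists of a history and a $*$-subalgebra $\cA_P$ of its group algebra that is generated by unitaries of finite order and contains the keys and the initial sources. Let $\cM_P$ be the von Neumann subalgebra of the limit algebra generated by $\cA_P$. It need not contain the other variables of the history.

\begin{lem}\label{lem: density}
The algebra $\cM_P$ is a $\mathrm{II}_1$ factor, and $U(\cA_P)$ is dense in $U(\cM_P)$ for $\norm{\cdot}_2$.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_j$ be the spectral projections of $\omega_j$, and put $T_j(a)=\sum_ie_iae_i$. Each $a\in\cA_P$ is free from all but finitely many $\omega_j$, and for those $j$ we have $\norm{T_j(a)-\tau(a)}_2=j^{-1/2}\norm{a-\tau(a)}_2$. So $T_j\to\tau$ pointwise on $\cM_P$, and $\cM_P$ is a $\mathrm{II}_1$ factor.

Let $L$ be the linear span of the projections in $\cA_P$. It generates $\cA_P$ and is invariant under conjugation by $U(\cA_P)$. Let $e\in\cA_P$ be a projection and $a\in L$. Conjugating $a$ by $1-e+\zeta e$ and taking Fourier coefficients in $\zeta$ shows that $ea(1-e)$ and $(1-e)ae$ belong to $L$. Hence $L$ is a Lie algebra, and $e_iae_{i'}\in L$ for $i\neq i'$. For $a,b\in L$ and distinct $i,i',i''$, we get
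\[
e_iae_{i'}be_{i''}=[e_iae_{i'},e_{i'}be_{i''}]\in L.
\]
The sum of these elements is $(\mathrm{id}-T_j)\bigl((a-T_ja)(b-T_jb)\bigr)$. Letting $j\to\infty$ shows that $ab$ lies in the $\norm{\cdot}_2$-closure of $L$. This closure is therefore invariant under left multiplication by $\cA_P$, and so it is all of $L^2(\cM_P)$.

Thus every self-adjoint element of $\cM_P$ can be approximated by real linear combinations of projections from $\cA_P$. The conclusion follows from the inequality $\|e^{ia}-e^{ib}\|_2\leq\norm{a-b}_2$ and the Lie product formula.
\end{proof}

We write $Q\geq P$ if the history of $Q$ extends that of $P$, if $\cA_P\subseteq\cA_Q$, and if the elements of $\cA_Q$ and the messages of the new rounds all belong to the $*$-algebra generated by $\cA_P$ and the new variables. This relation is transitive. To \emph{sign} a tuple $\bx$ from $U(\cA_P)$ is to add a round with message $\bx$ and adjoin its codewords to $\cA_P$.

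For a chain $P_0\leq P_1\leq\cdots$, the inductive limit $\cM$ of the $\cM_{P_s}$ is a separable Connes embeddable $\mathrm{II}_1$ factor containing $\cN$. While constructing a chain, we choose a countable dense subset of each $U(\cA_{P_s})$, and denote the union of these sets by $\mathcal{D}$. It is dense in $U(\cM)$. By the usual bookkeeping, we can carry out countably many tasks for each finite tuple from $\mathcal{D}$, each at some stage after that tuple has appeared.

\begin{proof}[Proof of Theorem \ref{thm: B}]
We may assume that $0\leq F_j\leq1$. Put $f_j(\bx)=F_j(\law(\bx))$. For each $i,j\geq1$, use a scheme with $k=4k_j+1$ and with $\delta\leq\delta_0$ so small that $\widehat f_j$ changes by at most $1/i$ when each variable moves by at most $C_0\sqrt\delta$. Construct a chain in which we sign with this scheme exactly those $\bx\in\mathcal{D}^k$ for which $\widehat f_j(\bx)<1/i$. This condition depends only on the law of $\bx$, so it is unaffected by later steps.

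By Proposition \ref{prop: signatures}(1) and density, $\widehat f_j(\by)\leq0$ implies $\inf_{\bz}\chi(\by,\bz,\bg)=0$ in $\cM$. By Proposition \ref{prop: signatures}(2) and density, $\chi(\by,\bz,\bg)<1$ implies $\widehat f_j(\by)\leq2/i$. Lemma \ref{lem: certificates} now shows that $f_j$ is within $6/i$ of an $\inf$-formula with parameters.
\end{proof}

\subsection{Adding witnesses without adding signatures}

For Theorem \ref{thm: A}, we use a single scheme. A witness that we want to add might exist only in an extension where false statements have been signed. The next lemma lets us keep an approximation of the witness and discard those signatures permanently.

\begin{lem}\label{lem: hiding}
For every $\ell\in\N$ and $0<\eta\leq1$, the following holds whenever the parameter $m$ of the scheme is large enough in terms of $\ell$ and $\eta$. Given $Q\geq P$ and $\ba\in U(\cM_Q)^\ell$, there are $P'\geq P$ and $\ba'\in U(\cA_{P'})^\ell$ such that:
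\begin{enumerate}[(1)]
\item The history of $P'$ is that of $Q$ followed by new sources, and $\cA_{P'}$ is contained in the $*$-algebra generated by $\cA_Q$ and these sources.
\item $\|a_j-a_j'\|_2\leq\eta$ for all $j$.
\item If $t$ is a round of $Q$ that is not a round of $P$, and $R\geq P'$, then there are no $\mu_0,\dots,\mu_m\in U(\cA_R)$ with $\rho(\mu_i,\nu_{t,i})\leq1$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
There is a source consisting of one unitary $\sigma$ with $\norm{\sigma-1}_2\leq\eta/3$, whose density with respect to Haar measure is at most $e^{Kn^2}$, where $K$ depends only on $\eta$. To obtain it, partition the ball of radius $\eta/3$ about $1$ according to the values of $\tr(\sigma^j)$ for $j\leq\sqrt n$, rounded to precision $1/n$. There are $e^{o(n^2)}$ cells, all invariant under conjugation. Condition Haar measure on a cell of largest measure, and apply (R3).

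Every unitary in $\cM_Q$ can be approximated by conjugates of finite-order unitary functions of the $\omega_i$. By Lemma \ref{lem: density}, we can therefore choose $v_j\in U(\cA_Q)$ and finite-order unitaries $d_j\in\cA_P$ with $\|a_j-v_jd_jv_j^*\|_2\leq\eta/3$. Add independent copies $\sigma_1,\dots,\sigma_\ell$ of $\sigma$ to the history of $Q$, and put
\[
Y_j=\sigma_jv_j,\qquad a_j'=Y_jd_jY_j^*.
\]
Let $\cA_{P'}$ be generated by $\cA_P$ and $\ba'$. Then $P'\geq P$, and (1) and (2) hold.

Suppose that (3) fails. Then the event
\[
\Omega=\bigl\{|\tr(\mu_i^*\nu_{t,i})|\geq1/3\text{ for }0\leq i\leq m\bigr\}
\]
has probability tending to one. Let $\cF$ consist of all variables in the history of $P$ and all private unitaries of the signers. The pads $\nu_t$ are independent of $\cF$. The elements of $\cA_{P'}$ are functions of $\cF$ and $Y=(Y_1,\dots,Y_\ell)$. Since $R\geq P'$, the tuple $\mu$ is produced from $(\cF,Y)$ using only fresh randomness. Here we use that a signer's output depends on its private unitary, the index, and the current share, and not on its earlier calls.

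Given $\cF$ and all variables in the history of $Q$, the tuple $Y$ has density at most $e^{K\ell n^2}$ with respect to Haar measure. So $\mathbb{P}(\Omega)$ is at most $e^{K\ell n^2}$ times the probability of $\Omega$ in the experiment where $Y$ is replaced by an independent Haar tuple. In that experiment, $\mu$ is independent of $\nu_t$. By (R1), applied to each pad, there is an absolute constant $c'>0$ such that for large $n$,
\[
\mathbb{P}(\Omega)\leq e^{K\ell n^2}e^{-c'(m+1)n^2}.
\]
This is a contradiction when $m\geq K\ell/c'$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm: A}}

\begin{proof}[Proof of Theorem \ref{thm: A}]
An outer infimum preserves both $\inf$-formulas and uniform estimates, so it suffices to treat formulas with prefix $\sup\inf$. Finitely many of these can be combined into the single formula $\sum_i|\tau(t_i)|\,\phi_i(\bx)$, which has the same prefix, and recovered by substituting $0$ or $1$ for the $t_i$. After an affine change, we thus have one $\sup\inf$-formula $\phi$ with values in $[0,1]$, and it suffices to approximate it within $12\epsilon$. Writing each quantified contraction as an average of two unitaries, we have
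\[
\widehat\phi(\by)=\sup_{\ba}\inf_{\bb}\vartheta(\by,\ba,\bb).
\]
Here $\by$ is a $k$-tuple of unitaries, $\ba$ and $\bb$ are $\ell$-tuples of unitaries, and $\vartheta$ is quantifier-free and invariant under phases in $\by$.

Choose $\eta\leq1$ such that $\vartheta$ changes by at most $\epsilon$ when each variable moves by at most $\eta$. Choose $m\geq k+2$ as in Lemma \ref{lem: hiding}, and $\delta\leq\delta_0$ with $C_0\sqrt\delta\leq\eta$. We use the scheme with parameters $(k,m,\delta)$.

Say that $\bx\in U(\cA_P)^k$ is \emph{refutable at $P$} if there are $Q\geq P$ and $\ba\in U(\cM_Q)^\ell$ such that
\[
\vartheta(\bx,\ba,\bb)\geq2\epsilon\qquad\text{for all }R\geq Q\text{ and all }\bb\in U(\cM_R)^\ell.
\]
In this definition there is no restriction on which tuples are signed in $Q$ and $R$. We build a chain by carrying out two kinds of tasks.

\emph{Deciding $\bx$.} This is done once for each $\bx\in\mathcal{D}^k$. Let $P$ be the current position. If $\bx$ is not refutable at $P$, we sign it. Otherwise, we take $Q$ and $\ba$ as in the definition and pass to the position $P'$ given by Lemma \ref{lem: hiding}. If $R\geq P'$, then by part (1) of that lemma, adjoining $\cA_Q$ to $\cA_R$ gives a position above $Q$. Hence $\vartheta(\bx,\ba',\bb)\geq\epsilon$ for all $\bb\in U(\cM_R)^\ell$. In the final factor $\cM$, we conclude that
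\begin{equation}\label{eq: unsigned}
\widehat\phi^{\cM}(\bx)\geq\epsilon\qquad\text{if $\bx$ was not signed when it was decided.}
\end{equation}

\emph{Answering $(\bx,\ba)$.} This is done once for each $\ba\in\mathcal{D}^\ell$ and each $\bx$ that was signed when it was decided, at some later position $P$. Since $\bx$ was not refutable at the earlier position, there are $R\geq P$ and $\bb\in U(\cM_R)^\ell$ with $\vartheta(\bx,\ba,\bb)<2\epsilon$. Apply Lemma \ref{lem: hiding} to $R\geq P$ and $\bb$, and pass to the resulting position. It contains a tuple $\bb'$ with $\vartheta(\bx,\ba,\bb')\leq3\epsilon$. By density of $\mathcal{D}$,
\begin{equation}\label{eq: signed}
\widehat\phi^{\cM}(\bx)\leq3\epsilon\qquad\text{if $\bx$ was signed when it was decided.}
\end{equation}

We now check the hypotheses of Lemma \ref{lem: certificates} for $\phi^{\cM}$ and the test \eqref{eq: test}. Suppose that $\widehat\phi^{\cM}(\by)\leq0$. By \eqref{eq: unsigned}, every $\bx\in\mathcal{D}^k$ close enough to $\by$ was signed, and its codewords belong to $\cM$. Proposition \ref{prop: signatures}(1) and uniform continuity give $\inf_{\bz}\chi(\by,\bz,\bg)=0$.

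Conversely, we claim that $\chi(\by,\bz,\bg)<1$ implies $\widehat\phi^{\cM}(\by)\leq4\epsilon$. By density, we may assume that the entries of $\by$ and $\bz$ lie in some $U(\cA_{P_s})$. Proposition \ref{prop: signatures}(2) gives a round $t$ in the history of $P_s$ with $\rho(\mu_i,\nu_{t,i})\leq1$ for all $i$ and $\rho(y_l,x_{t,l})\leq\eta$ for all $l$. The $\mu_i$ are products of entries of $\bz$, so they lie in $U(\cA_{P_s})$. By Lemma \ref{lem: hiding}(3), the round $t$ cannot have entered the history through an application of that lemma. It is therefore one of the rounds in which a tuple was signed when it was decided. The claim now follows from \eqref{eq: signed} and the choice of $\eta$.

By Lemma \ref{lem: certificates}, $\phi^{\cM}$ is uniformly within $12\epsilon$ of an $\inf$-formula whose parameters are the finitely many unitaries in $\bg$.
\end{proof}

\section{Further remarks}\label{sec: remarks}

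\subsection{The role of the parameters}

Let $\cM$ be a Connes embeddable $\mathrm{II}_1$ factor. In \cite[\S 4]{FJP}, tuples $\mathbf{X}$ and $\mathbf{Y}$ are constructed in an ultrapower of $\cM$ such that $\psi(\mathbf{Y})\leq\psi(\mathbf{X})$ for every $\inf$-formula $\psi$ without parameters, while a fixed $\inf\sup$-formula $\phi_0$ has $\phi_0(\mathbf{Y})=0$ and $\phi_0(\mathbf{X})=1$. Hence $-\phi_0$ has distance at least $1/2$ from all such $\psi$. This applies to the factors of Theorem \ref{thm: A}, although in these factors $-\phi_0$ can be made as close as we like to an $\inf$-formula with parameters. In particular, a counterexample to Farah's conjecture along the present lines would need a way to recognize the keys by an existential formula, in a factor that is not Connes embeddable.

\subsection{Longer quantifier prefixes}

The certificate for a formula has many more variables than the formula itself. To obtain a model complete theory with parameters, one would have to treat formulas built from earlier certificates, and these express properties with more and more alternations. The difficulty lies in Lemma \ref{lem: hiding}. A universal statement about $\ba$ remains approximately true of $\ba'$, because fewer elements are available after hiding. A statement of the form $\forall\exists$ need not remain true, since its witnesses may depend on the discarded rounds, and recovering them one at a time could reveal the discarded signatures. We do not know whether Theorem \ref{thm: A} holds for all prefixes, or whether some $\mathrm{II}_1$ factor is model complete after adding parameters.

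\end{document}
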